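\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\re}{Re}

\title{\Large A Short Proof of the Large Deviation Bound\\
in Selberg's Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arguin and Bailey showed that, when $V\sim\alpha\log\log T$ and $0<\alpha<2$,
\[
\frac1T\,\text{meas}\{u\in[T,2T]:\log|\zeta(1/2+\ii u)|>V\}
\ll\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}}.
\]
We give a short proof from three classical facts: the approximate functional
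equation, the mean value theorem for Dirichlet polynomials, and Mertens'
estimates. It needs no recursion, barriers or mollifiers, and no formula for the
twisted fourth moment of zeta. The main device is an exact partition of unity by
short Dirichlet polynomials.
\end{abstract}

\section{Introduction}
\subsection{Main Result}

Let $\tau$ be a uniform random point of $[T,2T]$. By a theorem of Selberg
\cite{sel46}, the law of $\log|\zeta(1/2+\ii\tau)|$ is approximately normal, with
mean $0$ and variance $\frac12\log\log T$. This paper gives a new proof of the
following bound for deviations as large as the variance.

\begin{thm}[Arguin and Bailey \cite{AB}]\label{thm: main}
Fix $0<\varepsilon<1$. For all large $T$, and uniformly for
$\varepsilon\le V/\log\log T\le 2-\varepsilon$,
\[
\PP(\log|\zeta(1/2+\ii\tau)|>V)\ll_\varepsilon
\frac{1}{\sqrt{\log\log T}}\exp\Big(-\frac{V^2}{\log\log T}\Big).
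\]
\end{thm}

This covers $V\sim\alpha\log\log T$ for every $0<\alpha<2$, with a constant that
is uniform on compact sets of $\alpha$.

On the Riemann hypothesis, Soundararajan \cite{sou09} obtained the bound up to a
factor $(\log T)^{{\rm o}(1)}$. The moment estimates of Harper \cite{har13}, also
conditional, reduce the loss to $\sqrt{\log\log T}$. Those of Heap,
Radziwi{\l}{\l} and Soundararajan \cite{HRS} do the same unconditionally. Since
\cite{AB}, a matching lower bound has been found by Arguin and Creighton
\cite{AC}, and the upper bound has been extended to all $\alpha>0$, on the Riemann
hypothesis, by Arguin, Bailey and Roberts \cite{ABRo}. For
$V={\rm o}(\log\log T)$, Hagen and Heap \cite{HH} have established the Gaussian
asymptotic conjectured by Radziwi{\l}{\l} \cite{rad11}.

The upper bounds in \cite{AB,ABRo,HH} all replace functions of a sum over primes
by Taylor polynomials. This is accurate only where the sum is not too large. The
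primes are therefore cut into blocks, a good event is imposed on each block, and
the failure of each event is estimated in turn. In \cite{AB} this is done with the
recursive scheme of Arguin, Bourgade and Radziwi{\l}{\l} \cite{ABR}, and it relies
on the twisted fourth moment of zeta \cite{HY}. The proof in Section
\ref{sect: proof} replaces these steps by two observations.

\begin{enumerate}
\item We truncate by the size of the integers that occur, rather than by the
degree. This is a linear operation that fixes constants, so it turns a partition
of unity into another one:
\[
\int_\R Q_v\,\rd v=1.
\]
Here $Q_v$ is a short Dirichlet polynomial that stands for the event that the
prime sum is near $v$. The identity holds at every $\tau$, so there are no
exceptional events.

\item We cut the main sum of the approximate functional equation into pieces of
length at most $\sqrt T/x$, and use for each piece polynomials $Q_v$ of length
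$x$. The square of the piece times $Q_v$ then has length at most $T$, so the
ordinary mean value theorem applies. A union bound combines the pieces.
\end{enumerate}

We have not seen these two observations used for this problem. The other ideas are
borrowed. Gaining $1/\sqrt{\log\log T}$ by localizing a prime sum to a unit window
comes from \cite{ABR,AB}. Extracting this gain from a double Fourier integral, as
in Lemma \ref{lem: small}, is also done in \cite[Lemma 3]{HH}. Using a high moment
where the prime sum is small and a low one where it is large is the principle
behind \cite{RS,HRS}. Harper \cite{har23} used smooth partitions of unity in prime
sums to pass to a random multiplicative function. Conditioning on the small primes
to reach a random Euler product, as in Lemma \ref{lem: large}, follows Harper
\cite{har20} and Gerspach \cite{ger}. Finally, writing a smooth truncation as an
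average over vertical shifts is standard in sieve theory, see
\cite[Appendix D]{GT}.

\subsection{An Application}

As shown in \cite{AB}, Theorem \ref{thm: main} implies the sharp upper bound for
the moments below the fourth. That bound therefore does not require the twisted
fourth moment either.

\begin{cor}[Heap, Radziwi{\l}{\l} and Soundararajan \cite{HRS}]\label{cor: moments}
For $0<\beta<4$,
\[
\E\big[|\zeta(1/2+\ii\tau)|^\beta\big]\ll_\beta(\log T)^{\beta^2/4}.
\]
\end{cor}

\noindent{\bf Notation}.
As in \cite{AB}, we abbreviate
\[
\zeta=\zeta(1/2+\ii\tau),\qquad t=\log\log T,\qquad
\kappa=V/t\in[\varepsilon,2-\varepsilon].
\]
Implicit constants in Section \ref{sect: proof} depend at most on $\varepsilon$.

Let $X(p)$, for $p$ prime, be independent and uniform on the unit circle, and
extend $X$ completely multiplicatively. The corresponding expectation is $\E_X$.
A {\it polynomial of length at most $M$} is a linear combination $F$ of the
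monomials $X(a)\overline{X(b)}$ with $ab\le M$. The length of a product is at most
the product of the lengths. We write $F(\tau)$ for the value of $F$ at
$X(n)=n^{-\ii\tau}$.

\section{Proof of Theorem \ref{thm: main}}\label{sect: proof}

We use the following three classical facts. The approximate functional equation
\cite[Chapter IV]{tit} gives
\begin{equation}\label{eqn: AFE}
|\zeta|\le 2\,\Big|\sum_{n\le\sqrt{\tau/2\pi}}n^{-1/2-\ii\tau}\Big|+\OO(1).
\end{equation}
The mean value theorem (see Appendix \ref{app: MV}) gives
\begin{equation}\label{eqn: MV}
\E\big[|F(\tau)|^2\big]\ll\E_X\big[|F|^2\big]
\quad\text{for every polynomial $F$ of length at most $T$.}
\end{equation}
Mertens' estimates are $\sum_{p\le M}1/p=\log\log M+\OO(1)$ and
$\sum_{p\le M}(\log p)/p\ll\log M$, for $M\ge2$.

We also fix two smooth cutoffs. The first, $\psi$, is supported in $[-1,1]$ and
has $\psi(0)=1$. The second, $W:\R\to[0,1]$, is $0$ on $(-\infty,1]$ and $1$ on
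$[3,\infty)$. Put $w(u)=W(u)-W(u/e)$. For the usual choice of these functions (see
Appendix \ref{app: cutoffs}),
\begin{equation}\label{eqn: cutoffs}
\begin{gathered}
\psi(u)=\int_\R K(h)e^{\ii hu}\,\rd h,\qquad
w(u)=\int_\R J(h)e^{(-1+\ii h)u}\,\rd h,\\
|K(h)|+|J(h)|\ll e^{-\sqrt{|h|}/5}.
\end{gathered}
\end{equation}

Let $N=\sqrt{T/2\pi}$. The pieces of the main sum are
\[
A_k=\sum_{n\ge1}\frac{X(n)}{\sqrt n}\,w\Big(\frac{\log(N/n)}{e^k}\Big),
\qquad k=1,2,\dots
\]
The polynomial $A_k$ has length at most $N/\exp(e^k)$, and in particular it
vanishes for $k>t$. Each piece obeys the following tail bound.

\begin{prop}\label{prop: tail}
For $1\le k\le t$ and all $U\in\R$,
\[
\PP\big(|A_k(\tau)|>e^U\big)\ll
\frac{e^{\kappa^2k-2\kappa U}}{\sqrt k}\cdot e^{\kappa^2(t-k)/4}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The sum $\sum_{k\ge1}w(u/e^k)$ telescopes to $W(u/e)$. Hence the sum in
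\eqref{eqn: AFE} equals $\sum_{1\le k\le t}A_k(\tau)+B$, where
\[
B=\sum_{e^{-9}N<n\le\sqrt{\tau/2\pi}}\frac{b_n}{n^{1/2+\ii\tau}},
\qquad b_n=1-W\Big(\frac{\log(N/n)}{e}\Big)\in[0,1].
\]
Expand $|B|^2$ and integrate each term over the interval of $\tau$ on which it
occurs. Distinct positive integers satisfy
\begin{equation}\label{eqn: spacing}
|\log(m/n)|\ge\frac1{2\min(m,n)}\ge\frac1{2\sqrt{mn}},
\end{equation}
so each off-diagonal term contributes $\OO(1/T)$ to $\E[|B|^2]$. Thus
$\E[|B|^2]\ll1+N^2/T\ll1$.

Take $U_k=V-\kappa(t-k)/4-C_0$, with $C_0=C_0(\varepsilon)$ so large that
$\sum_{1\le k\le t}e^{U_k}\le e^V/8$. If $|\zeta|>e^V$ and $T$ is large, then by
\eqref{eqn: AFE} either $|B|>e^V/8$ or $|A_k(\tau)|>e^{U_k}$ for some $k$.
Markov's inequality and Proposition \ref{prop: tail} give
\[
\PP(|\zeta|>e^V)\ll e^{-2\kappa t}
+e^{-\kappa^2t}\sum_{1\le k\le t}\frac{e^{-\kappa^2(t-k)/4}}{\sqrt k}
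\ll\frac{e^{-\kappa^2t}}{\sqrt t}.
\]
The last step uses $2\kappa-\kappa^2\ge\varepsilon$ and $t/k\le1+t-k$.
Since $\kappa^2t=V^2/t$, this is the theorem.
\end{proof}

For the rest of the section, fix $1\le k\le t$ and write
\[
L=e^k,\qquad x=e^L\le T,\qquad \Delta_0=\Delta_1=1,\qquad\Delta_2=e^{t-k}.
\]
Proposition \ref{prop: tail} is deduced from the following partition of unity.

\begin{prop}\label{prop: partition}
There are polynomials $Q_v$, $v\in\R$, of length at most $x$ and continuous in
$v$, such that $\int_\R Q_v\,\rd v=1$ for every value of $X$, and
\begin{equation}\label{eqn: key}
\E_X\big[|A_k|^{2r}|Q_v|^2\big]\ll
\Delta_r\,e^{2rv}\cdot\frac{e^{\kappa^2k-2\kappa v}}{\sqrt k}
\qquad\text{for all $r\in\{0,1,2\}$ and $v\in\R$.}
\end{equation}
\end{prop}

To interpret \eqref{eqn: key}, think of $Q_v$ as forcing the Euler product over
$p\le x$ to have size $e^v$. This accounts for $e^{2rv}$. The factor $\Delta_r$
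comes from the primes above $x$, and the last factor majorizes the Gaussian weight
$e^{-v^2/k}/\sqrt k$.

\subsection{Proof of Proposition \ref{prop: tail}}

By the Cauchy--Schwarz inequality, at every $\tau$,
\[
1=\Big|\int_\R Q_{U+u}(\tau)\,\rd u\Big|^2
\le\pi\int_\R(1+u^2)\,|Q_{U+u}(\tau)|^2\,\rd u.
\]
Multiply by the indicator of $\{|A_k(\tau)|>e^U\}$ and take expectations. The
indicator is at most $e^{-2rU}|A_k(\tau)|^{2r}$, and we may choose
$r\in\{0,1,2\}$ separately for each $u$. The polynomial $A_k^rQ_{U+u}$ has length
at most $(N/x)^rx\le T$. So \eqref{eqn: MV} and \eqref{eqn: key} give
\[
\PP\big(|A_k(\tau)|>e^U\big)\ll\frac{e^{\kappa^2k-2\kappa U}}{\sqrt k}
\int_\R(1+u^2)\,e^{-2\kappa u}\min\big(1,\,e^{2u},\,e^{4u+t-k}\big)\,\rd u.
\]
The integral over $u\ge0$ is $\OO(1)$, because $\kappa\ge\varepsilon$. For $u<0$,
bound the minimum by the geometric mean of its last two entries, with weights
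$1-\kappa^2/4$ and $\kappa^2/4$. The integrand is then at most
\[
(1+u^2)\,e^{(2-\kappa)^2u/2}\,e^{\kappa^2(t-k)/4}.
\]
Since $2-\kappa\ge\varepsilon$, its integral over $u<0$ is
$\ll e^{\kappa^2(t-k)/4}$. \qed

\subsection{Proof of Proposition \ref{prop: partition}}

Our window is the entire function
\begin{equation}\label{eqn: g}
g(u)=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}e^{zu-z^4}\,\rd z .
\end{equation}
It does not depend on $c\in\R$. Taking $c=\pm1$ shows that $g(u)\ll e^{-|\re u|}$
in any fixed horizontal strip. Taking $c=0$ shows that $g$ is real on $\R$ and, by
Fourier inversion, that $\int_\R g=1$. By Cauchy's theorem,
\begin{equation}\label{eqn: unity}
\int_\R g(u-v)\,\rd v=1\qquad\text{for every complex $u$.}
\end{equation}
Define
\[
S(h)=\sum_{p\le x}\frac{\re X(p)}{\sqrt p}\,p^{\ii h/L},
\qquad
Q_v=\int_\R K(h)\,g\big(S(h)-v\big)\,\rd h .
\]
The trivial bound $|S(h)|\le x$ justifies the next two interchanges. First,
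\eqref{eqn: unity} gives
\[
\int_\R Q_v\,\rd v=\int_\R K(h)\,\rd h=\psi(0)=1 .
\]
Second, expanding $g$ in its Taylor series at $-v$ and using \eqref{eqn: cutoffs},
\[
Q_v=\sum_{j\ge0}\frac{g^{(j)}(-v)}{j!}\sum_{p_1,\dots,p_j\le x}
\psi\Big(\frac{\log(p_1\cdots p_j)}{L}\Big)
\frac{\re X(p_1)\cdots\re X(p_j)}{\sqrt{p_1\cdots p_j}} .
\]
Only the finitely many terms with $p_1\cdots p_j\le x$ survive. As $\re X(p)$ has
length $p$, this shows that $Q_v$ is a polynomial of length at most $x$,
continuous in $v$.

To prove \eqref{eqn: key}, we average first over the primes above $x$, and then
over the others. The two steps are linked by the Euler product
\[
Z(h)=\prod_{p\le x}\Big(1-\frac{X(p)}{\sqrt p}\,p^{(1-\ii h)/L}\Big)^{-1}.
\]
Its series expansion converges absolutely, since
$p^{1/L-1/2}\le2^{1/e-1/2}<1$.

\begin{lem}\label{lem: large}
Let $\E_{>x}$ be the expectation over the $X(p)$ with $p>x$. For $r\in\{0,1,2\}$,
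\[
\E_{>x}\big[|A_k|^{2r}\big]\ll\Delta_r\int_\R|J(h)|\,|Z(h)|^{2r}\,\rd h .
\]
\end{lem}

\begin{lem}\label{lem: small}
Let $r\in\{0,1,2\}$ and $v,h,h'\in\R$, and put $H=3+|h|+|h'|$. For an absolute
constant $C$,
\[
\E_X\big[|Z(h')|^{2r}\,|g(S(h)-v)|^2\big]\ll
e^{C(\log H)^3}\,e^{2rv}\cdot\frac{e^{\kappa^2k-2\kappa v}}{\sqrt k}.
\]
\end{lem}

The polynomial $Q_v$ involves only primes $p\le x$, and
$|Q_v|^2\ll\int_\R|K(h)|\,|g(S(h)-v)|^2\,\rd h$ by the Cauchy--Schwarz inequality.
Lemma \ref{lem: large} therefore gives
\[
\E_X\big[|A_k|^{2r}|Q_v|^2\big]\ll\Delta_r\iint_{\R^2}|K(h)J(h')|\;
\E_X\big[|Z(h')|^{2r}\,|g(S(h)-v)|^2\big]\,\rd h\,\rd h'.
\]
By \eqref{eqn: cutoffs}, the function $|K(h)J(h')|\,e^{C(\log H)^3}$ is
integrable. So Lemma \ref{lem: small} yields \eqref{eqn: key}. \qed

\subsection{Proof of Lemma \ref{lem: large}}

The case $r=0$ is trivial. Let $\mathcal R$ be the set of positive integers with
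no prime factor $p\le x$, including $1$. Write each $n$ as $m\ell$, where
$m\in\mathcal R$ and $\ell$ has only prime factors $p\le x$. Inserting
\eqref{eqn: cutoffs} in the definition of $A_k$ and summing over $\ell$, we get
\[
A_k=\sum_{m\in\mathcal R,\ m\le N}\frac{X(m)}{\sqrt m}
\int_\R J(h)\Big(\frac mN\Big)^{(1-\ii h)/L}Z(h)\,\rd h .
\]
The coefficient of $X(m)/\sqrt m$ depends only on the $X(p)$ with $p\le x$. Its
modulus is at most $\omega(m)I$, where
\[
\omega(m)=(m/N)^{1/L}\,\1(m\le N)\le1,\qquad I=\int_\R|J(h)Z(h)|\,\rd h .
\]

We need two bounds for sums over $\mathcal R$. The products $dm$ with $d\le x$ and
$m\in\mathcal R$ are distinct, and $\sum_{d\le x}1/d\ge L$. Hence
\begin{equation}\label{eqn: rough1}
\sum_{m\in\mathcal R,\ m\le N}\frac1m\le\frac1L\sum_{n\le xN}\frac1n\ll e^{t-k}.
\end{equation}
In the same way, since $\sum_{n\le M}n^{1/L-1}\le LM^{1/L}$, we have for every
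$a\ge1$
\begin{equation}\label{eqn: rough2}
\sum_{m\in\mathcal R}\frac{\omega(am)}m
\le\frac{(a/N)^{1/L}}{L}\sum_{n\le xN/a}n^{1/L-1}\le x^{1/L}=e .
\end{equation}

Orthogonality and \eqref{eqn: rough2} give
$\E_{>x}[|A_k|^2]\le I^2\sum_{m\in\mathcal R}\omega(m)/m\le eI^2$.
In the fourth moment, only the quadruples with $m_1m_2=m_3m_4$ contribute. Each of
them has the form $(ab,cd,ac,bd)$ with $a,b,c,d\in\mathcal R$, as one sees by
taking $a=\gcd(m_1,m_3)$. Using $\omega(cd)\le1$, we find
\[
\E_{>x}\big[|A_k|^4\big]\le I^4\sum_{\substack{a,b,c,d\in\mathcal R\\ a\le N}}
\frac{\omega(ab)\,\omega(ac)\,\omega(bd)}{abcd}\ll e^{t-k}I^4 .
\]
Here we summed over $d$, $c$ and $b$ in turn by \eqref{eqn: rough2}, and then over
$a$ by \eqref{eqn: rough1}. Finally,
$I^{2r}\ll\int_\R|J(h)|\,|Z(h)|^{2r}\,\rd h$ by H\"older's inequality. \qed

\subsection{Proof of Lemma \ref{lem: small}}

We have $|g(S(h)-v)|^2=g(S(h)-v)\,g(S(-h)-v)$. Apply \eqref{eqn: g} to the two
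factors, on the lines $z=\kappa-r+\ii y$ and $z'=\kappa-r+\ii y'$. By
independence, the expectation in the lemma is at most
\begin{equation}\label{eqn: double}
e^{2rv-2\kappa v}\iint_{\R^2}\big|e^{-z^4-z'^4}\big|
\prod_{p\le x}\big|\E_X[e^{Y_p}]\big|\,\rd y\,\rd y',
\end{equation}
where
\[
Y_p=-2r\log\Big|1-\frac{X(p)}{\sqrt p}\,p^{(1-\ii h')/L}\Big|
+\big(zp^{\ii h/L}+z'p^{-\ii h/L}\big)\frac{\re X(p)}{\sqrt p}.
\]

Put $R=1+|y|+|y'|$ and $\eta_p=\min(1,H(\log p)/L)$. For $p\le x$, the numbers
$p^{\pm\ii h/L}$ and $p^{(1-\ii h')/L}$ are $1+\OO(\eta_p)$. The power series of
the logarithm shows that $\E_X[Y_p]=0$ and that
\[
Y_p=\big(2\kappa+\ii(y+y')\big)\frac{\re X(p)}{\sqrt p}
+\OO\Big(\frac{R\eta_p}{\sqrt p}+\frac1p\Big).
\]
In particular, $Y_p\ll R/\sqrt p$.

Any complex random variable $Y$ with mean zero and $|Y|\le\delta$ satisfies
\[
\big|\E[e^Y]\big|\le\exp\big(\tfrac12\re\E[Y^2]+\OO(\delta^3)\big).
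\]
This follows from Taylor's formula if $\delta\le1$, and from
$|\E[e^Y]|\le e^\delta$ if $\delta>1$. Since $\E_X[(\re X(p))^2]=1/2$, we obtain
\[
\big|\E_X[e^{Y_p}]\big|\le\exp\Big(\frac{\kappa^2-(y+y')^2/4}{p}
+\OO\Big(\frac{R^2\eta_p}{p}+\frac{R^3}{p^{3/2}}\Big)\Big).
\]

Mertens' estimates give $\sum_{p\le x}1/p=k+\OO(1)$ and
$\sum_{p\le x}\eta_p/p\ll\log H$. Indeed, if $H>L$ the second bound follows from
the first. If $H\le L$, the primes up to $x^{1/H}$ contribute $\OO(1)$ and the
others contribute $\log H+\OO(1)$. As $R^2\log H\le R^3+(\log H)^3$, it follows
that
\[
\prod_{p\le x}\big|\E_X[e^{Y_p}]\big|\le
\exp\Big(\kappa^2k-\frac k4(y+y')^2+\OO\big(R^3+(\log H)^3\big)\Big).
\]
The term $\OO(R^3)$ is absorbed by the quartic decay in \eqref{eqn: double}:
\[
\big|e^{-z^4-z'^4}\big|\,e^{\OO(R^3)}=e^{-y^4-y'^4+\OO(R^3)}\ll e^{-y^2}.
\]
The lemma now follows from
\[
\iint_{\R^2}e^{-y^2-k(y+y')^2/4}\,\rd y\,\rd y'=\frac{2\pi}{\sqrt k}.
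\]
This completes the proof of Theorem \ref{thm: main}. \qed

\section{Proof of Corollary \ref{cor: moments}}

The deduction follows \cite{AB}. With $b=\beta/2$,
\[
\E\big[|\zeta|^{2b}\big]=2b\int_\R e^{2bV}\,\PP(\log|\zeta|>V)\,\rd V .
\]
For $V\le bt/2$, bound the probability by $1$. For $V\ge(1+b/2)t$, it is
$\ll e^{4t-4V}$, by the classical bound $\E[|\zeta|^4]\ll e^{4t}$
\cite[Chapter VII]{tit}. Each of these ranges contributes $\ll_b e^{b^2t}$. In the
range between them, Theorem \ref{thm: main} shows that the integrand is
$\ll_b e^{b^2t}\,e^{-(V-bt)^2/t}/\sqrt t$, and this also integrates to
$\ll e^{b^2t}$. \qed

\appendix
\section{Appendix}
For completeness, we justify the standard statements \eqref{eqn: MV} and
\eqref{eqn: cutoffs}.

\subsection{Mean Values of Dirichlet Polynomials}\label{app: MV}

The mean value theorem \cite[Corollary 2]{MV} states that, for finitely many real
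numbers $\lambda_j$ at mutual distance at least $\delta$ and any complex $c_j$,
\[
\int_T^{2T}\Big|\sum_jc_je^{\ii\lambda_ju}\Big|^2\rd u
=\big(T+\OO(1/\delta)\big)\sum_j|c_j|^2 .
\]
Let $F$ have length at most $T$. After cancelling common factors,
$F=\sum c_{a,b}X(a)\overline{X(b)}$, summed over coprime pairs with $ab\le T$.
These monomials are orthonormal, so $\E_X[|F|^2]=\sum|c_{a,b}|^2$. For two
distinct pairs, \eqref{eqn: spacing} with $m=ab'$ and $n=a'b$ shows that the
frequencies $\log(b/a)$ and $\log(b'/a')$ differ by at least $1/(2T)$. This proves
\eqref{eqn: MV}.

\subsection{The Cutoff Functions}\label{app: cutoffs}

Let $f(u)=e^{-1/u}$ for $u>0$, and $f(u)=0$ otherwise. For compactly supported
$\phi$, write $\widehat\phi(z)=\int_\R\phi(u)e^{-zu}\,\rd u$. We take
\[
\psi(u)=e^2f(1+u)f(1-u),\qquad
W(u)=\frac1{\widehat\psi(0)}\int_{-\infty}^{u-2}\psi(s)\,\rd s .
\]
By Fourier inversion, the identities in \eqref{eqn: cutoffs} hold with
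$K(h)=\widehat\psi(\ii h)/2\pi$ and $J(h)=\widehat w(-1+\ii h)/2\pi$.

For $u>0$, Cauchy's estimate on the circle $|z-u|=u/2$ gives
\[
|f^{(n)}(u)|\le n!\,(2/u)^ne^{-2/(3u)}\le3^n\,n!^2 .
\]
Hence $\psi^{(n)}\ll(6n^2)^n$ by Leibniz's rule, uniformly in $n$. Integrating by
parts $n=\lfloor\sqrt{|z|}/5\rfloor$ times, we get
$\widehat\psi(z)\ll(6/25)^n\ll e^{-\sqrt{|z|}/5}$ for $|\re z|\le e$. This bounds
$K$. It also bounds $J$, since one integration by parts gives
\[
\widehat\psi(0)\,z\,\widehat w(z)
=e^{-2z}\,\widehat\psi(z)-e^{-2ez}\,\widehat\psi(ez).
\]

\end{document}
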